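\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local injectivity in the holonomy inverse problem]{A short proof of local injectivity in the holonomy inverse problem}
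\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a Hermitian vector bundle over a closed Anosov manifold. Ceki\'c and Lefeuvre proved that, near a generic unitary connection on $\E$, the traces of the holonomies along primitive closed geodesics determine the connection up to gauge. We give a short proof of this theorem, without Pollicott-Ruelle resonances and without any analysis of the moduli space. It rests on a compactness argument for the Liv\v{s}ic problem and on one linear estimate, derived from the Pestov identity, for the reference connection alone. The proof gives local injectivity in the $C^0$-topology, and it also applies near every flat connection.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Traces of holonomies, local injectivity}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq 2$, $\pi:SM\to M$ is its unit tangent bundle, and $\varphi_t$ is the geodesic flow, with generator $X$. We assume that the flow is Anosov: there are a continuous invariant splitting $T(SM)=\R X\oplus E_s\oplus E_u$ and constants $K,\theta>0$ with
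\begin{equation}\label{eq:anosov}
\|d\varphi_t|_{E_s}\|+\|d\varphi_{-t}|_{E_u}\|\leq Ke^{-\theta t},\qquad t\geq 0.
\end{equation}
All bundles and connections are smooth. Given a Hermitian bundle $\E\to M$, let $\mathbb{A}_{\E}$ be the set of its unitary connections modulo the gauge action $q^*\nabla:=q^{-1}\nabla(q\,\bullet)$ of $C^\infty(M,\mathrm{U}(\E))$. The \emph{primitive trace map} is
\[
\mc{T}^\sharp:\mathbb{A}_{\E}\ni[\nabla]\longmapsto\big(\Tr \mathrm{Hol}_\nabla(\gamma)\big)_\gamma,
\]
where $\gamma$ ranges over the oriented primitive closed geodesics (there is exactly one in each primitive free homotopy class).

A Hermitian bundle with unitary connection $(\F,\nabla)$ over $M$ gives an operator $\X:=(\pi^*\nabla)_X$ on sections of $\pi^*\F$. For an $\F$-valued $1$-form $f$ we put $\pi_1^*f(x,v):=f_x(v)$. Following \cite{CL}, a point $[\nabla_0]\in\mathbb{A}_{\E}$ is called \emph{generic} if the connection $\nabla$ induced by $\nabla_0$ on $\F=\End(\E)$ has these two properties:
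\begin{itemize}
\item[\textbf{(A)}] \textbf{Opacity.} The smooth solutions of $\X u=0$ are the constant multiples of $\id_{\E}$.\footnote{Equivalently, no non-trivial subbundle of $\pi^*\E$ is invariant under parallel transport along the flow. Indeed, the orthogonal projector onto such a subbundle solves $\X u=0$. Conversely, by transitivity, the Hermitian and skew-Hermitian parts of a solution have constant eigenvalues, and their eigenbundles are invariant.}
\item[\textbf{(B)}] \textbf{Solenoidal injectivity of the generalized X-ray transform} on $1$-forms. By definition (see \cite[\S2.6]{CL} or \cite[\S1.1]{CLstab}): if $u,f$ are smooth and $\X u=\pi_1^*f$, then $f=\nabla q$ for some $q\in C^\infty(M,\F)$.
\end{itemize}
The terminology comes from \cite{CLgen,CLxray}, where these properties are shown to hold on an open dense set if $n\geq3$. Since $\X\pi^*q=\pi_1^*\nabla q$, together they imply:
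\begin{itemize}
\item[\textbf{(C)}] If $u,f$ are smooth and $\X u=\pi_1^*f$, then $u(x,v)$ does not depend on $v$.
\end{itemize}
Our purpose is to prove the following:

\begin{theorem}\label{thm:main}
Let $\nabla_0$ be a unitary connection on $\E$ which is generic or, more generally, such that the induced connection on $\End(\E)$ satisfies \emph{\textbf{(C)}}. Then there is $\eps>0$ such that any two unitary connections $\nabla_1,\nabla_2$ on $\E$ with
\[
\|\nabla_1-\nabla_0\|_{C^0}<\eps,\qquad \|\nabla_2-\nabla_0\|_{C^0}<\eps,\qquad \mc{T}^\sharp([\nabla_1])=\mc{T}^\sharp([\nabla_2])
\]
are gauge-equivalent. Thus $\mc{T}^\sharp$ is locally injective near $[\nabla_0]$ in the $C^N$-quotient topology, for every $N\geq0$.
\end{theorem}

For generic $\nabla_0$, $n\geq3$ and some large $N$ independent of $\nabla_0$, this is the main theorem of Ceki\'c and Lefeuvre \cite[Theorem 1.1]{CL}. Condition \textbf{(C)} also holds when $\nabla_0$ is flat, even if it is reducible (Remark \ref{rem:flat}). For such $\nabla_0$, the case $\nabla_1=\nabla_0$, $N\gg1$ is in \cite[\S5.2.2]{CL}. Earlier results on line bundles and transparent connections can be found in \cite{Pat09,GPSU}, and a quantitative version of \cite[Theorem 1.1]{CL} in \cite{CLstab}.

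\subsection{Liv\v{s}ic theorem for traces}

As in \cite{CL}, the traces are first converted into a conjugacy over $SM$.

\begin{theorem}\label{thm:livsic}
Let $\varphi_t$ be a smooth transitive Anosov flow on a closed manifold $\M$. For $i=1,2$, let $\E_i\to\M$ be a Hermitian bundle with a unitary connection, and let $C_i(z,t):(\E_i)_z\to(\E_i)_{\varphi_tz}$ be parallel transport along the flow. Suppose that $\Tr C_1(z,T)=\Tr C_2(z,T)$ whenever $z$ is periodic with least period $T$. Then there is a Lipschitz unitary bundle isomorphism $p:\E_1\to\E_2$ with
\begin{equation}\label{eq:conj}
p(\varphi_tz)=C_2(z,t)\,p(z)\,C_1(z,t)^*,\qquad z\in\M,\ t\in\R.
\end{equation}
\end{theorem}

This statement, with $p$ smooth, is \cite[Theorem 1.3]{CL}, which builds on Parry \cite{Parry} and Schmidt \cite{Schmidt}. Our proof borrows two ideas from \cite[\S3.3]{CL}: comparing characters, and making a closed orbit primitive by letting it wind for a long time around a fixed one. Homoclinic orbits, Parry's monoid and the Ambrose-Singer formula are replaced by one compact set of limits of parallel transports. As in the classical Gottschalk-Hedlund argument, $p$ is then defined at all points at once and is continuous because its graph is compact.

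\subsection{A linear estimate}

Let $\|\cdot\|$ be the $L^2$-norm, let $\nabla_{\V}$ be the gradient in the variable $v$, and put $\|r\|_{\V}:=\|r\|+\|\nabla_{\V}r\|$.

\begin{theorem}\label{thm:linear}
Let $(\F,\nabla)$ be a Hermitian bundle over $M$ with a unitary connection satisfying \emph{\textbf{(C)}}. There is $K>0$ such that, for all $u,r\in C^\infty(SM,\pi^*\F)$ and $f\in C^\infty(M,T^*M\otimes\F)$,
\[
\X u=\pi_1^*f+r\quad\Longrightarrow\quad\|\nabla_{\V}u\|\leq K\|r\|_{\V}.
\]
\end{theorem}

Upgrading injectivity to an estimate by compactness, and then perturbing, is a familiar scheme on manifolds with boundary: see Stefanov-Uhlmann \cite{SU} and, for connections, Zhou \cite{Zhou}. In that setting Sharafutdinov \cite{Sh} used a Pestov identity to prove local uniqueness near connections of small curvature. The way we use the Riccati equation comes from Paternain-Salo-Uhlmann \cite{PSU}. The regularity statement needed for the compactness argument (Lemma \ref{lem:reg}) combines an elementary case of the radial estimates of Melrose \cite{Melrose} and Dyatlov-Zworski \cite{DZ16}, which we prove directly, with a localized normal operator as in \cite{SU}. The geometry behind it is that of Guillarmou's work \cite{Gui}.

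\subsection{Strategy of the proof}

Theorem \ref{thm:livsic} provides a conjugacy $p(x,v)$, and we must show that it does not depend on $v$. In \cite{CL} this is done by putting the connections in Coulomb gauge and proving that the leading resonance of their mixed connection is quantitatively strictly concave. That argument needs anisotropic Sobolev spaces, perturbation theory of resonances in finite regularity, ellipticity of the generalized X-ray transform and its continuity with respect to the connection, and interpolation.

We use none of these. With $\X$ the operator of the \emph{reference} connection, $p$ solves $\X p=Bp$, where $B$ is small and linear in $v$. If $\bar p$ is the mean of $p$ over the fibers, then $B\bar p$ is a $1$-form, and Theorem \ref{thm:linear} ignores $1$-forms. What remains, $B(p-\bar p)$, is small compared with $\nabla_{\V}p$. Hence $\nabla_{\V}p=0$.

\subsection{Organization of the paper}

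Section \ref{sec:tools} lists the standard facts that we use without proof; no result of \cite{CL} is among them. Theorems \ref{thm:livsic}, \ref{thm:linear} and \ref{thm:main} are proved in Sections \ref{sec:livsic}, \ref{sec:linear} and \ref{sec:main}, respectively. The letter $K$ denotes constants that may change from line to line.

\section{The tools}\label{sec:tools}

\subsection{Anosov flows}\label{ssec:anosov}

See \cite[Chapters 5 and 6]{FH} for this paragraph. A transitive Anosov flow has periodic orbits, and an orbit that visits every non-empty open set at arbitrarily large times. Anosov geodesic flows are transitive. We need two more properties.

\emph{Local product structure.} Nearby points $z,z'$ are joined by three steps of size $O(d(z,z'))$: one along the flow, one in a local strong unstable leaf and one in a local strong stable leaf. Distances in these leaves contract exponentially in the past and in the future, respectively.

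\emph{Shadowing.} There are $\delta_0,K,\theta>0$ with the following property. Let $z_j\in\M$ and $t_j\geq1$, for $j\in\Z/(k+1)\Z$, satisfy $d(\varphi_{t_j}z_j,z_{j+1})\leq\delta\leq\delta_0$. Then there are $z_j',t_j'$ with $\varphi_{t_j'}z_j'=z_{j+1}'$ and
\begin{equation}\label{eq:shadow}
|t_j-t_j'|\leq K\delta,\qquad d(\varphi_tz_j,\varphi_tz_j')\leq K\delta e^{-\theta\min(t,t_j-t)}\quad(0\leq t\leq t_j).
\end{equation}

\subsection{Geometry of the unit tangent bundle}\label{ssec:geometry}

Let $\V:=\ker d\pi$, let $\mc{N}\to SM$ be the bundle with fiber $v^\perp\subset T_xM$, and let $R:=R_x(\bullet,v)v\in\End(\mc{N})$ be the curvature operator. Anosov manifolds have no conjugate points, and their stable and unstable bundles are transverse to $\V$ (see \cite{Kl,Mane,Eb} and \cite[Chapter 2]{Pat99}):
\begin{equation}\label{eq:transverse}
E_s\oplus E_u=\V\oplus E_s=\V\oplus E_u=\V\oplus d\varphi_t(\V),\qquad t\neq0.
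\end{equation}
Accordingly, $E_s$ and $E_u$ are the graphs of continuous symmetric endomorphisms $S_s,S_u$ of $\mc{N}$. These are differentiable along the flow and solve the Riccati equation $\dot S+S^2+R=0$. As $E_s\cap E_u=0$, the difference $S_u-S_s$ is invertible.

\subsection{Twisted Pestov identity}

Let $(\F,\nabla)$ be a Hermitian bundle with unitary connection over $M$. We identify vectors and covectors using $g$. For $u\in C^\infty(SM,\pi^*\F)$, covariant differentiation along horizontal lifts gives a section $Du$ of $\pi^*(T^*M\otimes\F)$. It splits orthogonally as $Du=v\otimes\X u+\nabla_{\HH}u$. Both $\nabla_{\HH}u$ and $\nabla_{\V}u$ are sections of $\mc{N}\otimes\pi^*\F$, on which $\X$ again denotes the covariant derivative along the flow. We have $\|u\|_{H^1}^2=\|u\|^2+\|Du\|^2+\|\nabla_{\V}u\|^2$.

The following identities hold on any closed Riemannian manifold \cite[Section 3]{GPSU}:
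\begin{gather}
\nabla_{\HH}u=\nabla_{\V}\X u-\X\nabla_{\V}u,\label{eq:comm}\\
\|\X\nabla_{\V}u\|^2-\langle R\nabla_{\V}u,\nabla_{\V}u\rangle=\|\nabla_{\V}\X u\|^2-(n-1)\|\X u\|^2+\langle Fu,\nabla_{\V}u\rangle.\label{eq:pestov}
\end{gather}
Here $F:\pi^*\F\to\mc{N}\otimes\pi^*\F$ is the bundle map obtained by contracting the curvature of $\nabla$ with $v$. On each sphere $S_xM$, the first non-zero eigenvalue of $\nabla_{\V}^*\nabla_{\V}$ is $n-1$, and its eigenfunctions are the linear functions of $v$.

\subsection{Microlocal calculus}\label{ssec:wf}

We use the basic calculus of pseudodifferential operators and wavefront sets, see \cite[Chapters 8 and 18]{Ho} and \cite[\S\S E.1--E.2]{DZ19}. Let $\Phi_t(z,\xi):=(\varphi_tz,d\varphi_t^{-\top}\xi)$ be the lifted flow on $T^*(SM)$. Denote by $\Sigma$, $\V^\perp$, $E_s^*$, $E_u^*$ the annihilators of $\R X$, $\V$, $\R X\oplus E_s$, $\R X\oplus E_u$. Then $\Sigma=E_s^*\oplus E_u^*$ and, as $t\to+\infty$, $\Phi_t$ expands $E_u^*$ and contracts $E_s^*$ exponentially. By \eqref{eq:transverse},
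\begin{equation}\label{eq:dual}
E_s^*\cap\V^\perp=E_u^*\cap\V^\perp=0,\qquad \Phi_t(\Sigma\cap\V^\perp)\cap\V^\perp=0\quad(t\neq0).
\end{equation}

Let $U_t:=e^{t\X}$, that is, $U_tu(z)=C(z,t)^{-1}u(\varphi_tz)$, where $C$ is parallel transport in $\pi^*\F$. This group is unitary on $L^2$, and $\WF(U_tu)=\Phi_{-t}\WF(u)$. The rules for pullbacks and pushforwards of distributions give
\begin{gather}
\WF(U_Tu-u)=\WF\Big(\int_0^TU_t\X u\,dt\Big)\subset\bigcup_{0\leq t\leq T}\Phi_{-t}\WF(\X u),\qquad T\geq0,\label{eq:duhamel}\\
\WF\Big(\int_{\R}\psi(t)U_tu\,dt\Big)\subset\Sigma\cap\bigcup_{t\in\supp\psi}\Phi_{-t}\WF(u),\qquad\psi\in C_c^\infty(\R).\label{eq:average}
\end{gather}
They also show that $\WF(\pi_1^*f)\subset\V^\perp$, and that $\pi_{1*}w(x):=\int_{S_xM}v\otimes w(x,v)\,dv$ is smooth whenever $\WF(w)\cap\V^\perp=\emptyset$. Finally, $\WF(u)\subset\Sigma\cup\WF(\X u)$ by ellipticity.

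\section{Liv\v{s}ic theory for traces}\label{sec:livsic}

\subsection{Limits of parallel transports}

We work in the setting of Theorem \ref{thm:livsic}. Embed each $\E_i$ isometrically in a trivial bundle, and regard a linear map between fibers as a matrix by extending it by zero on the orthogonal complement. Then $C:=(C_1,C_2)$ is a pair of smooth matrix functions of operator norm at most one, and $C(z,s+t)=C(\varphi_sz,t)C(z,s)$. Cutting into unit time steps and telescoping, we get
\begin{equation}\label{eq:telescope}
|C(z,t)-C(z',t')|\leq K\Big(|t-t'|+\sum_{m=0}^{\lfloor t\rfloor}d(\varphi_mz,\varphi_mz')\Big),\qquad t,t'\geq0.
\end{equation}

Fix a point $z_\star$ on a periodic orbit $\gamma_\star$ of period $T_\star$, and a non-empty open set $\Omega$ at positive distance from $\gamma_\star$. Consider the compact set
\[
Z:=\overline{\big\{(z,\varphi_tz,C(z,t))\ \big|\ t\geq1,\ \varphi_{[0,t]}(z)\cap\Omega\neq\emptyset\big\}}
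\]
and write $Z(y,y'):=\{c\mid(y,y',c)\in Z\}$. An element of $Z(y,y')$ is a pair of unitary maps $c_i:(\E_i)_y\to(\E_i)_{y'}$. By transitivity, some orbit segment starts arbitrarily near $y$, crosses $\Omega$ and ends arbitrarily near $y'$, so $Z(y,y')$ is never empty.

The products
\begin{equation}\label{eq:product}
h=c^{k}\cdots c^{1},\qquad k\geq1,\quad c^j\in Z(y_{j-1},y_j),\quad y_0=y_k=z_\star,
\end{equation}
form a subsemigroup of $\mathrm{U}((\E_1)_{z_\star})\times\mathrm{U}((\E_2)_{z_\star})$. Its closure $G$, being a closed subsemigroup of a compact group, is a compact group.

\begin{lemma}\label{lem:char}
Every $h=(h_1,h_2)\in G$ satisfies $\Tr h_1=\Tr h_2$.
\end{lemma}

\begin{proof}
It suffices to treat $h$ as in \eqref{eq:product}. Let $\delta>0$ be small; the implied constants below may depend on $k$ but not on $\delta$. For $1\leq j\leq k$, choose a segment $\varphi_{[0,t_j]}(z_j)$ meeting $\Omega$, with $t_j\geq1$, such that $(z_j,\varphi_{t_j}z_j,C(z_j,t_j))$ is $\delta$-close to $(y_{j-1},y_j,c^j)$. Put $z_0:=z_\star$. The powers of $C(z_\star,T_\star)$ accumulate at the identity, so there is a multiple $t_0$ of $T_\star$ with
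\[
t_0>1+t_1+\dots+t_k,\qquad |C(z_0,t_0)-C(z_0,0)|<\delta.
\]
Shadowing these $k+1$ segments gives a point $z_0'$ of period $T=\sum_{j=0}^k t_j'<2t_0$. By \eqref{eq:shadow} and \eqref{eq:telescope},
\[
C(z_0',T)=C(z_k',t_k')\cdots C(z_0',t_0')=h+O(\delta).
\]
If $T$ were not the least period of $z_0'$, the least period would be at most $T/2<t_0$. The whole orbit would then equal $\varphi_{[0,t_0]}(z_0')$, which stays within $O(\delta)$ of $\gamma_\star$. For small $\delta$ this is impossible, since the orbit passes within $O(\delta)$ of $\Omega$. So the hypothesis on traces applies to $(z_0',T)$ and gives $\Tr h_1-\Tr h_2=O(\delta)$. Let $\delta\to0$.
\end{proof}

\subsection{Construction of the conjugacy}

\begin{proof}[Proof of Theorem \ref{thm:livsic}]
By Lemma \ref{lem:char}, the unitary representations $h\mapsto h_1$ and $h\mapsto h_2$ of $G$ have the same character. Hence there is a unitary map $p_\star:(\E_1)_{z_\star}\to(\E_2)_{z_\star}$ with $h_2p_\star=p_\star h_1$ for all $h\in G$. Let $y\in\M$, $a\in Z(z_\star,y)$ and $b\in Z(y,z_\star)$. Then $ba\in G$, so
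\[
a_2\,p_\star\,a_1^*=b_2^*\,p_\star\,b_1.
\]
The right side does not involve $a$. Therefore the unitary map $p(y):=a_2p_\star a_1^*$ depends only on $y$. The graph of $p$ is a continuous image of the compact set $\{(y,a)\mid(z_\star,y,a)\in Z\}$, so $p$ is continuous. For $t\geq0$ we have $C(y,t)a\in Z(z_\star,\varphi_ty)$. This proves \eqref{eq:conj} for $t\geq0$, and hence for all $t$.

Let $y'$ lie in the local strong stable leaf of $y$. From $p(y)=C_2(y,t)^*p(\varphi_ty)C_1(y,t)$, the same formula at $y'$, and \eqref{eq:telescope}, we obtain
\[
|p(y)-p(y')|\leq Kd(y,y')+|p(\varphi_ty)-p(\varphi_ty')|,\qquad t\geq0.
\]
The last term tends to $0$ as $t\to+\infty$, by uniform continuity. Thus $p$ is uniformly Lipschitz along stable leaves. The same holds along unstable leaves by reversing time, and along the flow by \eqref{eq:conj}. By the local product structure, $p$ is Lipschitz.
\end{proof}

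\section{The transport equation modulo one-forms}\label{sec:linear}

In this section $(\F,\nabla)$ is any Hermitian bundle with unitary connection over $M$. An $\F$-valued $1$-form $f$ is \emph{solenoidal} if $\nabla^*f=0$. Condition \textbf{(C)} is used only in \S\ref{ssec:compact}.

\subsection{An energy estimate}

\begin{lemma}\label{lem:energy}
There is $K>0$ such that, if $u,f,r$ are smooth, $\X u=\pi_1^*f+r$ and $\nabla^*f=0$, then
\[
\|u\|_{H^1}+\|f\|\leq K\big(\|r\|_{\V}+\|u\|\big).
\]
\end{lemma}

\begin{proof}
Put $w:=\nabla_{\V}u$ and $I:=\|\X w\|^2-\langle Rw,w\rangle$. For $S=S_s$ or $S_u$, the Riccati equation gives the pointwise identity
\[
|\X w-Sw|^2=|\X w|^2-(Rw,w)-X(Sw,w),
\]
where $(\cdot,\cdot)$ is the inner product in the fibers. Integrating, $I=\|\X w-S_sw\|^2=\|\X w-S_uw\|^2$. Hence $\|(S_u-S_s)w\|^2\leq4I$, and therefore $\|w\|^2+\|\X w\|^2\leq KI$.

The quadratic form $\|\nabla_{\V}\bullet\|^2-(n-1)\|\bullet\|^2$ takes the same value at $\X u$ as at $r$, because $\pi_1^*f$ lies in the kernel of the symmetric operator $\nabla_{\V}^*\nabla_{\V}-(n-1)$. So \eqref{eq:pestov} yields
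\begin{equation}\label{eq:vertical}
\|w\|^2+\|\X w\|^2\leq K\big(\|\nabla_{\V}r\|^2+\|Fu\|\,\|w\|\big),
\end{equation}
whence $\|w\|+\|\X w\|\leq K(\|r\|_{\V}+\|u\|)$.

It remains to bound $Du$ and $f$. View $f$ as a section $\pi^*f$ of $\pi^*(T^*M\otimes\F)$, so that $\pi^*f=v\otimes\pi_1^*f+\nabla_{\V}\pi_1^*f$. By \eqref{eq:comm},
\[
Du-\pi^*f=v\otimes r+\nabla_{\V}r-\X w.
\]
The two terms on the left are orthogonal in $L^2$. Indeed, parallel transport is an isometry between the spheres $S_xM$, so the fiber integral of $Du$ is $\nabla q$, where $q$ is the fiber integral of $u$. Thus $\langle Du,\pi^*f\rangle=\langle\nabla q,f\rangle=0$. It follows that $\|Du\|+\|f\|\leq K(\|r\|_{\V}+\|\X w\|)$.
\end{proof}

\begin{remark}\label{rem:flat}
Inequality \eqref{eq:vertical} did not use $\nabla^*f=0$. With $r=0$ and $F=0$, it recovers the fact \cite[\S5.2.2]{CL} that flat connections satisfy \textbf{(C)}. A flat connection on $\E$ induces a flat connection on $\End(\E)$, so Theorem \ref{thm:main} applies to it.
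\end{remark}

\subsection{Regularity of solutions}

\begin{lemma}\label{lem:reg}
Let $u\in H^1(SM,\pi^*\F)$ and $f\in L^2(M,T^*M\otimes\F)$ satisfy $\X u=\pi_1^*f$ and $\nabla^*f=0$. Then $u$ and $f$ are smooth.
\end{lemma}

\begin{proof}
In the first two steps, all we use about $\X u$ is that $\WF(\X u)\subset\V^\perp$. These steps are therefore symmetric under time reversal.

\medskip
\noindent\emph{Step 1: $\WF(u)$ does not meet $E_u^*\cup E_s^*$.} It is enough to treat $E_u^*$. Write covectors as $\xi=\xi_u+\xi'$, where $\xi_u\in E_u^*$ and $\xi'$ annihilates $E_s$, and let $\Gamma_\delta:=\{|\xi'|\leq\delta|\xi_u|\}$. For $t\geq0$, \eqref{eq:anosov} gives $|\Phi_t\xi_u|\geq K^{-1}e^{\theta t}|\xi_u|$ and $|\Phi_t\xi'|\leq K|\xi'|$. By \eqref{eq:dual} we can thus fix $\delta>0$ such that $\Phi_t(\Gamma_\delta)\cap\V^\perp=0$ for all $t\geq0$. Then \eqref{eq:duhamel} shows that
\begin{equation}\label{eq:cone}
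\WF(U_Tu-u)\cap\Gamma_\delta=\emptyset,\qquad T\geq0.
\end{equation}

Take a scalar symbol $a\in S^0$ supported in $\Gamma_\delta\cap\{|\xi|\geq1/2\}$ and equal to $1$ on $\Gamma_{\delta/2}\cap\{|\xi|\geq1\}$. For $0<h\leq1$, put $A_h:=\Op(a(z,h\xi))$ and $m(h):=\|A_hu\|$. The symbols $a(z,h\xi)$ are bounded in $S^0$, so there is $L\geq2$ with $\|A_h\|_{L^2\to L^2}\leq L/2$ for all $h$. The symbols $h^{-1}a(z,h\xi)$ are bounded in $S^1$ and $u\in H^1$, so $m(h)=O(h)$.

Now fix $T$ so large that $\Phi_T(\supp a)\subset\Gamma_{\delta/4}\cap\{|\xi|\geq2L\}$. By invariance of the calculus under diffeomorphisms, $U_T^{-1}A_hU_T$ is a semiclassical operator microsupported in this set. The semiclassical symbol $a(z,\xi/L)$ of $A_{h/L}$ equals $1$ on the larger set $\Gamma_{\delta/2}\cap\{|\xi|\geq L\}$. Hence $A_hU_T(\id-A_{h/L})=O(h^\infty)$ on $L^2$. Together with \eqref{eq:cone}, this gives
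\[
A_hu=A_hU_Tu+O_{L^2}(h^\infty)=A_hU_TA_{h/L}u+O_{L^2}(h^\infty).
\]
As $U_T$ is unitary, for each $k\geq1$ there is $K_k$ with $m(h)\leq\frac L2\,m(h/L)+K_kh^k$ for all $h\in(0,1]$. Iterating $j$ times,
\[
m(h)\leq(L/2)^jm(h/L^j)+K_kh^k\sum_{i<j}(L^{1-k}/2)^i\leq K2^{-j}h+2K_kh^k.
\]
Letting $j\to\infty$, we find $m(h)=O(h^\infty)$. So $\WF(u)$ misses the interior of $\Gamma_{\delta/2}$, which contains $E_u^*\setminus0$.

\medskip
\noindent\emph{Step 2: $\WF(u)\subset\V^\perp$.} Suppose that $\xi\in\WF(u)\setminus\V^\perp$. By ellipticity $\xi\in\Sigma$, so by \eqref{eq:dual} its orbit meets $\V^\perp$ at most once. Reversing time if necessary, we may assume that $\Phi_t\xi\notin\V^\perp$ for all $t\geq0$. Then \eqref{eq:duhamel} gives $\Phi_t\xi\in\WF(u)$ for all $t\geq0$. By Step 1, $\xi\notin E_s^*$, so the directions of $\Phi_t\xi$ accumulate on $E_u^*$ as $t\to+\infty$. Since $\WF(u)$ is closed and conic, it meets $E_u^*$. This contradicts Step 1.

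\medskip
\noindent\emph{Step 3: $f$ and $u$ are smooth.} Let $\chi\in C_c^\infty(\R)$ be even, equal to $1$ near $0$, and supported where $|t|$ is less than the injectivity radius. Define
\[
Pf:=\pi_{1*}\int_{\R}\chi(t)U_t\pi_1^*f\,dt.
\]
Since $U_t\pi_1^*f=\partial_tU_tu$, we have $Pf=-\pi_{1*}\int\chi'(t)U_tu\,dt$. As $0\notin\supp\chi'$, Step 2, \eqref{eq:average} and \eqref{eq:dual} show that the wavefront set of the last integral misses $\V^\perp$. Hence $Pf$ is smooth.

The operator $P$ is the usual normal operator along short geodesics, and we recall the computation of its symbol. The substitution $y=tv$ gives
\[
Pf(x)=2\int_{T_xM}\chi(|y|)\,\frac{y\otimes y}{|y|^{n+1}}\,\Theta(x,y)f(\exp_xy)\,dy.
\]
Here $y\otimes y$ acts as an endomorphism of $T_x^*M$, and $\Theta(x,y)$ is the tensor product of $(d_y\exp_x)^\top$ with parallel transport in $\F$ from $\exp_xy$ back to $x$. It is smooth and $\Theta(x,0)=\id$. So, in normal coordinates around the diagonal, the kernel of $P$ is a smooth multiple of a function that is homogeneous of degree $1-n$ and smooth for $y\neq0$. Such an operator is pseudodifferential of order $-1$, and its principal symbol is the Fourier transform of the leading term of the kernel \cite[\S18.2]{Ho}:
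\[
\int_{S_xM}\int_{\R}e^{it\xi(v)}\,v\otimes v\,dt\,dv=\frac{2\pi}{|\xi|}\int_{S_xM\cap\ker\xi}v\otimes v\,dv=\frac{c_n}{|\xi|}\Big(\id-\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad c_n>0.
\]
The symbol of $\nabla\nabla^*$ is $\xi\otimes\xi$. Thus, if $\Lambda$ has principal symbol $|\xi|^3\id$, the operator $\Lambda P+\nabla\nabla^*$ is elliptic. It maps $f$ to the smooth section $\Lambda Pf$, so $f$ is smooth.

Now $\X u$ is smooth, so $\WF(u)$ is $\Phi_t$-invariant and contained in $\Sigma$. It is contained in $\V^\perp$ by Step 2, and is therefore empty by \eqref{eq:dual}.
\end{proof}

\subsection{Proof of the linear estimate}\label{ssec:compact}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For $q\in C^\infty(M,\F)$, replacing $(u,f)$ by $(u-\pi^*q,f-\nabla q)$ changes neither $r$ nor $\nabla_{\V}u$. The elliptic equation $\nabla^*\nabla q=\nabla^*f$ has a smooth solution, to which we may add any element of the finite-dimensional space $\ker\nabla$. We may therefore assume that
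\begin{equation}\label{eq:normal}
\nabla^*f=0,\qquad u\perp\pi^*(\ker\nabla)\ \text{ in }L^2.
\end{equation}
We claim that then $\|u\|_{H^1}\leq K\|r\|_{\V}$.

Otherwise there are smooth solutions $(u_k,f_k,r_k)$ satisfying \eqref{eq:normal}, with $\|u_k\|_{H^1}=1$ and $\|r_k\|_{\V}\to0$. By Lemma \ref{lem:energy}, $f_k$ is bounded in $L^2$ and $\liminf\|u_k\|>0$. Along a subsequence, $f_k\to f$ weakly in $L^2$, and $u_k\to u$ weakly in $H^1$ and strongly in $L^2$. The limit satisfies $u\neq0$, $\X u=\pi_1^*f$ and \eqref{eq:normal}. It is smooth by Lemma \ref{lem:reg}, so \textbf{(C)} gives $u=\pi^*q$ for some smooth $q$, and $f=\nabla q$. Then $\|\nabla q\|^2=\langle q,\nabla^*f\rangle=0$. Thus $u\in\pi^*(\ker\nabla)$, and \eqref{eq:normal} forces $u=0$, a contradiction.
\end{proof}

\section{Local injectivity of the primitive trace map}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
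Let $\nabla$ be the connection induced by $\nabla_0$ on $\End(\E)$, and let $\X=(\pi^*\nabla)_X$. Write $\nabla_i=\nabla_0+A_i$, with $\|A_i\|_{C^0}<\eps$. The mixed connection
\[
\nabla'q:=\nabla q+A_2q-qA_1=\nabla_2\circ q-q\circ\nabla_1
\]
on $\End(\E)$ is unitary for the Hilbert-Schmidt metric.

Apply Theorem \ref{thm:livsic} to the geodesic flow and to the connections $\pi^*\nabla_1,\pi^*\nabla_2$ on $\pi^*\E$. We obtain a unitary section $p$ of $\pi^*\End(\E)$ which is Lipschitz, hence in $H^1$, and \eqref{eq:conj} says that $(\pi^*\nabla')_Xp=0$. By Lemma \ref{lem:reg}, applied to $\nabla'$ with $f=0$, the section $p$ is smooth. Its equation reads
\[
\X p=Bp,\qquad\text{where }(Bu)(x,v):=u(x,v)A_1(v)-A_2(v)u(x,v).
\]

Let $\bar p\in C^\infty(M,\End(\E))$ be the mean of $p$ over the spheres $S_xM$. Then
\[
\X p=\pi_1^*(\bar pA_1-A_2\bar p)+B(p-\pi^*\bar p).
\]
Since $A_i(v)$ is linear in $v$, both $A_i(v)$ and its vertical gradient are bounded by $K\eps$, so $\|Bu\|_{\V}\leq K\eps\|u\|_{\V}$ for all $u$. The Poincar\'e inequality on the spheres gives $\|p-\pi^*\bar p\|_{\V}\leq2\|\nabla_{\V}p\|$. Theorem \ref{thm:linear}, applied to $\nabla$, now yields
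\[
\|\nabla_{\V}p\|\leq K\|B(p-\pi^*\bar p)\|_{\V}\leq K_0\,\eps\,\|\nabla_{\V}p\|,
\]
where $K_0$ depends only on $(M,g)$ and $(\E,\nabla_0)$. If $\eps<1/K_0$, then $\nabla_{\V}p=0$, that is, $p=\pi^*\bar p$. Hence $\bar p\in C^\infty(M,\mathrm{U}(\E))$, and the equation for $p$ becomes $\nabla'\bar p=0$. This means that $\bar p^{\,-1}\nabla_2(\bar p\,\bullet)=\nabla_1$.
\end{proof}

\end{document}
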